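# Maximum likelihood for Gaussian mixtures without variance constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The likelihood of a Gaussian mixture with unequal covariances is unbounded, and its consistency theory rests on constraints or penalties. We show that none is needed. In every dimension $d$, the highest root of the likelihood equations eventually exists, is a local maximum, and is strongly consistent and asymptotically efficient. Under misspecification it converges to the best Kullback–Leibler approximations. If too many components are fitted, it still estimates the true components efficiently. Each superfluous component then raises the log-likelihood by $d(d+1)\log n+O_P(1)$, and we find the limit law. It follows that BIC is inconsistent. Requiring a minimum component size makes BIC consistent exactly when that size is at least $d+5$ observations (4 if $d=1$).

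## 1. Introduction

Let $X_1,\dots,X_n$ be independent with density $f_0$ on $\mathbb R^d$, where $n\ge d+1$. For a Gaussian density $\gamma$ with mean $\mu$ and covariance $\Sigma\succ0$, put
$$v(\gamma)=\sqrt{\det\Sigma},\qquad Q_\gamma(x)=(x-\mu)^\top\Sigma^{-1}(x-\mu).$$
Let $\Theta_k$ be the parameter space of the mixtures $f_\theta=\sum_{j=1}^k\alpha_j\gamma_j$ with $\alpha_j>0$ and $\sum\alpha_j=1$. Write $v_j=v(\gamma_j)$, $Q_j=Q_{\gamma_j}$, and
$$\ell(f)=\sum_i\log f(X_i),\qquad \ell(\theta)=\ell(f_\theta),\qquad h^2(f,g)=\int(\sqrt f-\sqrt g)^2 .$$
A *root* is a stationary point of $\ell$ on $\Theta_k$, or equivalently a fixed point of the EM algorithm. A *highest root* maximizes $\ell$ among all roots.

For $k\ge2$ the likelihood is unbounded. The traditional rule, recommended on empirical grounds by Duda and Hart [8], is to take the largest finite local maximum. The traditional objection, due to Day [7], is that there are spurious local maxima with high likelihood, in which one component fits a few nearly coplanar observations.

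### Previous results

*Consistency.* Some root near the true parameter is consistent and efficient [14, 16]. These local theorems do not compare that root with the spurious ones. Global theorems modify the problem; see the survey [4].

- Hathaway [11] bounds the ratios of the variances.
- Tanaka and Takemura [20] treat general univariate location-scale mixtures and allow the floor $\sigma_j\ge\exp(-n^a)$, $0<a<1$. Tanaka [19] obtains the analogue for ratios.
- Penalized estimators are consistent in every dimension [6, 1].
- Seo and Kim [17] select a root by a modified likelihood criterion.

*The number of components.* Hartigan [10] showed that the likelihood ratio statistic diverges even when the variances are known. For unequal covariances, limit laws are known for penalized statistics with weights bounded away from zero, and for EM tests [5, 12]. BIC is known to be consistent on compact parameter sets under strong regularity conditions [13], and for location mixtures [9]. Nguyen and Nguyen [15] weaken the conditions, but keep compactness and need a penalty of larger order than $\log n$.

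### New results

The first theorem justifies the rule of Duda and Hart, even under misspecification.

**Theorem 1.** *Suppose that $f_0$ is bounded, $E|X|^2<\infty$, and $f_0$ is not a mixture of fewer than $k$ Gaussians. Then the set $\Theta^*$ of maximizers of $E\log f_\theta(X)$ in $\Theta_k$ is nonempty and compact. Almost surely, for all large $n$, a highest root exists and every highest root is a local maximum. The distance of the highest roots from $\Theta^*$ tends to zero almost surely.*

*If moreover $f_0=f_{\theta_0}$ with $\theta_0\in\Theta_k$, the highest root $\hat\vartheta$ is eventually unique up to labels. With suitable labels, $\hat\vartheta\to\theta_0$ almost surely and $\sqrt n(\hat\vartheta-\theta_0)\Rightarrow N(0,I(\theta_0)^{-1})$, where $I(\theta_0)$ is the Fisher information.*

The reason is that the likelihood equations impose their own variance floor. For an index set $S$, let $\gamma_S$ be the Gaussian with the sample mean and covariance (divisor $|S|$) of $(X_i)_{i\in S}$. Put $v_S=v(\gamma_S)$ and $v_*=\min_{|S|=d+1}v_S$.

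**Theorem 2.** *(a) If all $|X_i|\le R$, then every component of every root, for every $k$, satisfies*
$$v_j\ge \frac{v_*^2}{(12nR)^d}.$$

*(b) Let $R>0$ and $B\ge1$ satisfy $P(|X|\le R,\ |u^\top X-c|\le\tau R)\le B\tau$ for all unit vectors $u$, all $c\in\mathbb R$ and all $\tau>0$. With probability at least $1-nP(|X|>R)-2n^{-2}$, all roots of all orders $k$ satisfy $v_j\ge R^d(nB)^{-Cd}$ and*
$$\tfrac n2\,h^2(f_\theta,f_0)\le \ell(f_0)-\ell(\theta)+Ckd^2\log(nB).$$
*Here $C$ is an absolute constant.*

So any EM fixed point that fits the data as well as the truth has squared Hellinger error $O(kd^2\log(nB)/n)$. For Gaussian mixtures this is the minimax order up to logarithms [3]. For bounded $f_0$ one may always take
$$B=\max\{1,\|f_0\|_\infty(2R)^d\}.\tag{1}$$

We turn to overfitted models. For $m\ge d+2$, call a root *$m$-admissible* if $n\alpha_j\ge m-\frac12$ for all $j$, so that every component holds at least $m$ observations after rounding. For $m=d+1$, call **every** root admissible. Let $\ell^*_{k,m}$ be the supremum of $\ell$ over the $m$-admissible roots in $\Theta_k$. Define
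$$U_S=v_S\prod_{i\in S}f_0(X_i)^{1/|S|},\qquad \kappa_m=\lim_{t\downarrow0}\frac{P(U_{\{1,\dots,m\}}\le t)}{m!\,t^{m-d}},$$
$$a_m=\frac{md}{m-d},\qquad b_m=m\log\frac me-\frac{md}2\log(2\pi e)+\frac m{m-d}\log\kappa_m .$$
For Gaussian mixtures $0<\kappa_m<\infty$, and (10) below gives a formula. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $[0,\infty)$.

**Theorem 3.** *Let $f_0$ be a Gaussian mixture with exactly $k_0$ components, and let $\hat\vartheta$ be the highest root in $\Theta_{k_0}$. Fix $m\ge d+1$ and $k=k_0+r$ with $r\ge1$. With probability tending to one, highest $m$-admissible roots in $\Theta_k$ exist and are local maxima. Moreover:*

*(a) Jointly for any finite set of values of $r$,*
$$\ell^*_{k_0+r,m}-\ell(\hat\vartheta)-r\,a_m\log n\ \Rightarrow\ \sum_{j=1}^r\Big(b_m-\frac m{m-d}\log\Gamma_j\Big).$$

*(b) In every such root, $r$ components have weight $(m+o_P(1))/n$. The parameters of the other $k_0$ components differ from $\hat\vartheta$ by $o_P(n^{-1/2})$.*

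For $m=d+1$, part (a) is the null law of the unconstrained likelihood ratio statistic, and $a_m=d(d+1)$. In dimension one this law does not depend on $f_0$ or $k_0$:
$$\ell^*_{k_0+1,2}-\ell(\hat\vartheta)-2\log n\ \Rightarrow\ \log(8/\pi)-3-2\log\Gamma_1 .$$

**Corollary 4.** *Let $f_0$ be as in Theorem 3. Fix $K>k_0$, and let $\hat k$ maximize $\ell^*_{k,m}-\lambda k\log n$ over $k\le K$. Then $P(\hat k=k_0)\to1$ if and only if $\lambda>a_m$. If $\lambda<a_m$, then $P(\hat k=K)\to1$.*

*In particular, BIC computed at the largest local maximum selects $K$ with probability tending to one. BIC computed over $m$-admissible roots is consistent if and only if $m\ge4$ when $d=1$, and $m\ge d+5$ when $d\ge2$.*

The results concern Gaussian components. The limits are for fixed $f_0$, and we do not address how to compute the highest root.

## 2. Roots cannot collapse

Put
$$w_{ij}=\frac{\gamma_j(X_i)}{nf_\theta(X_i)},\qquad y_{ij}=\big(1,\ \Sigma_j^{-1/2}(X_i-\mu_j)\big)\in\mathbb R^{d+1}.$$
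The responsibilities $n\alpha_jw_{ij}$ sum to one over $j$. The likelihood equations for the weights, means and covariances together read
$$\sum_iw_{ij}\,y_{ij}y_{ij}^\top=I_{d+1}\qquad(1\le j\le k).\tag{2}$$
In particular $w_{ij}|y_{ij}|^2\le1$, where $|y_{ij}|^2=1+Q_j(X_i)$. Also, $\mu_j$ and $\Sigma_j$ are a weighted mean and covariance of the data. So if all $|X_i|\le R$, then $|\mu_j|\le R$ and $\Sigma_j\preceq R^2I$.

We shall often use the implication
$$Q_\gamma(X_i)\le T\text{ for all }i\in S\quad\Longrightarrow\quad v_S\le(T/d)^{d/2}v(\gamma).\tag{3}$$
It follows from $\operatorname{tr}(\Sigma^{-1}\Sigma_S)\le T$ and the arithmetic–geometric mean inequality.

**Lemma 5.** *Let $\theta$ be a root with $f_\theta(X_i)\ge b$ for all $i$, and let $S_j=\{i:Q_j(X_i)\le T\}$. Then*
$$\sum_{i\notin S_j}w_{ij}|y_{ij}|^2\le\frac{2e^{-T/4}}{b\,v_j}.$$
*If the right side is less than one, then $|S_j|\ge d+1$.*

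*Proof.* Use $w_{ij}\le e^{-Q_j(X_i)/2}/(nbv_j)$ and $(1+q)e^{-q/4}\le2$ for $q\ge0$. If the bound is less than one, the terms of (2) outside $S_j$ have total trace less than one. The terms in $S_j$ then sum to a positive definite matrix, so there are at least $d+1$ of them. ∎

**Proof of Theorem 2(a).** Fix $i$. Since $\sum_j\alpha_jw_{ij}=1/n$, some $j$ has $w_{ij}\ge1/n$. For this $j$ we have $Q_j(X_i)\le n$. As $w_{ij}\le1$ and $n\ge d+1$,
$$f_\theta(X_i)\ge\frac{\gamma_j(X_i)}n\ge\frac{e^{-n/2}}{n(2\pi)^{d/2}R^d}\ge R^{-d}e^{-2n}=:b.$$
Now fix any $j$ and put $x=\log(R^d/v_j)\ge0$. Apply Lemma 5 with $T=4\log(4/(bv_j))\le4(3n+x)$. It gives $|S_j|\ge d+1$. Since $T/d\le12n(1+x/d)$, (3) yields
$$v_*\le(12n)^{d/2}e^{x/2}v_j=(12nR)^{d/2}v_j^{1/2}.\qquad∎$$

## 3. Covering the Gaussians

In this section $C$ is absolute. For $\Lambda\ge1$, let $\mathcal G(R,\Lambda)$ be the set of Gaussians with
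$$|\mu|\le R,\qquad\Sigma\preceq R^2I,\qquad v\ge R^de^{-\Lambda}.$$
Let $\Theta_k(R,\Lambda)$ consist of the $\theta\in\Theta_k$ with all components in this set. The exact factor $e^{d\Lambda}$ in the next lemma matters for Theorem 3.

**Lemma 6.** *For $0<\varepsilon\le\frac14$, the set $\mathcal G(R,\Lambda)$ can be partitioned into at most $(d/\varepsilon)^{Cd^2}\Lambda^de^{d\Lambda}$ cells such that any $\gamma,\gamma'$ in one cell satisfy $|\log(\gamma/\gamma')|\le\varepsilon(1+Q_{\gamma'})$ everywhere.*

*Proof.* Rescale so that $R=1$. With the Cholesky factorization $\Sigma=LL^\top$, identify $\gamma$ with
$$A=\begin{pmatrix}1&0\\ \mu&L\end{pmatrix}.$$
Then $\det A=v(\gamma)$ and $|A^{-1}(1,x)|^2=1+Q_\gamma(x)$. These matrices form a group of dimension $q=d(d+3)/2$, with left Haar measure $d\mu\,dL/\prod_{a=1}^dL_{aa}^{a+1}$.

Let $\eta\le1/(2d+2)$, and let $V$ consist of the group elements whose entries are within $\eta$ of those of the identity. Its measure is at least $\eta^q$.

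For $A\in\mathcal G(1,\Lambda)$, all entries of $A$ are bounded by one. So $AV$ lies in the region where all entries are bounded by 2, each $L_{aa}\ge e^{-\Lambda}/2$, and $\prod L_{aa}\ge2^{-d}e^{-\Lambda}$. On this region
$$\prod_aL_{aa}^{-a}\le\prod_a(2/L_{aa})^d\le4^{d^2}e^{d\Lambda}.$$
Its measure is therefore at most $4^{q+d^2}e^{d\Lambda}(\Lambda+\log4)^d$.

Take a maximal family of points $A_l\in\mathcal G(1,\Lambda)$ with the sets $A_lV$ disjoint. Its size is at most the ratio of the two bounds on measures. Assign each $A$ to the first $l$ for which $AV$ meets $A_lV$. If $A,A'$ have the same $l$, then $N=A^{-1}A'\in VV^{-1}VV^{-1}$, so $\|N-I\|\le Cd\eta$. With $y=A'^{-1}(1,x)$,
$$\Big|\log\frac{\gamma(x)}{\gamma'(x)}\Big|=\Big|\log\det N-\tfrac12(|Ny|^2-|y|^2)\Big|\le Cd^2\eta|y|^2 .$$
Take $\eta=\varepsilon/(Cd^2)$. ∎

The next lemma is the usual bracketing argument, as in [22].

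**Lemma 7.** *There is a set $\mathcal F_k$ of mixture densities, bounded by $R^{-d}e^\Lambda$, with $\log|\mathcal F_k|\le Ck(d^2\log n+d\Lambda)$, such that each $\theta\in\Theta_k(R,\Lambda)$ has some $g\in\mathcal F_k$ with*
$$f_\theta\le e^{2/n}g,\qquad\|f_\theta-g\|_1\le4/n.$$
*With probability at least $1-n^{-2}$, for all $k$ and all $\theta\in\Theta_k(R,\Lambda)$,*
$$\ell(\theta)-\ell(f_0)+\tfrac n2h^2(f_\theta,f_0)\le Ck(d^2\log n+d\Lambda).\tag{4}$$

*Proof.* Use Lemma 6 with $\varepsilon=1/(4nd)$. Pick a member of each cell and divide its covariance by $1-2\varepsilon$, obtaining $\gamma''$. Every $\gamma$ in the cell satisfies $\gamma\le e^\varepsilon(1-2\varepsilon)^{-d/2}\gamma''\le e^{1/n}\gamma''$.

Round the weights up to multiples of $1/(nk)$ and renormalize. This costs a factor of at most $1+1/n$ and leaves at most $\binom{nk+k}k\le(e(n+1))^k$ weight vectors. We obtain $f_\theta\le e^{2/n}g$, which implies the $L^1$ bound.

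For every density $g$, we have $E\exp\{\frac12[\ell(g)-\ell(f_0)+nh^2(g,f_0)]\}\le1$. Apply Markov's inequality and a union bound over $\mathcal F_k$, allowing failure probability $2^{-k}n^{-2}$ for order $k$. Finally use $\ell(\theta)\le\ell(g)+2$ and $h^2(f_\theta,f_0)\le2h^2(g,f_0)+8/n$. ∎

**Proof of Theorem 2(b).** Rescale so that $R=1$. For $S=\{1,\dots,d+1\}$,
$$v_S=(d+1)^{-(d+1)/2}\delta_1\cdots\delta_d,$$
where $\delta_a$ is the distance from $X_{a+1}$ to the affine hull of $X_1,\dots,X_a$. The hypothesis gives
$$E\big[\delta_a^{-1/2}1_{|X_{a+1}|\le1}\mid X_1,\dots,X_a\big]\le\int_0^\infty\min(1,By^{-2})\,dy=2\sqrt B.$$
By Markov's inequality and a union bound,
$$P(v_*\le t,\ \max_i|X_i|\le1)\le n^{5(d+1)/4}(2\sqrt B)^d\sqrt t .$$
This is at most $n^{-2}$ for $t=(nB)^{-Cd}$. If all $|X_i|\le1$ and $v_*>t$, part (a) puts every root in $\Theta_k(1,\Lambda)$ with $\Lambda=Cd\log(nB)$. Now apply (4). ∎

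## 4. Proof of Theorem 1

From now on constants may depend on $f_0,d,k,m$. We use the following form of the identifiability theorem of Yakowitz and Spragins [23].

**(LI)** *If the $\gamma_j$ are distinct Gaussians and $\sum_jq_j\gamma_j=0$ for polynomials $q_j$, then all $q_j=0$.*

Indeed, on a generic line $x=tu$ the $\gamma_j$ are multiples of $e^{-a_jt^2+b_jt}$ with distinct pairs $(a_j,b_j)$. Comparing growth as $t\to\infty$ shows that each $q_j$ vanishes on that line.

The device of adding a constant inside the logarithm, used next, comes from Tanaka and Takemura [20].

**Lemma 8.** *Let $f_0$ be bounded. Every sequence $\theta_n\in\Theta_k$ has a subsequence along which each term $\alpha_j\gamma_j$ either converges in its parameters, with positive limiting weight, or tends to zero locally in measure. If $g$ is the sum of the limits of the first kind, then along this subsequence $E\log(f_{\theta_n}+\delta)\to E\log(g+\delta)$ for every $\delta>0$.*

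*Proof.* Pass to a subsequence on which the weights converge, and each $(\mu_j,\Sigma_j)$ either converges to a nondegenerate limit or leaves every compact set. We may also assume that $v_j$ and the smallest eigenvalue of $\Sigma_j$ converge in $[0,\infty]$.

A term with vanishing weight tends to zero in $L^1$. For an escaping Gaussian, consider the ellipsoid $\{\gamma_j>\varepsilon\}$.

- If $v_j\to\infty$, it is eventually empty.
- If $v_j\to0$, its volume is $O(v_j\log^{d/2}(1/v_j))\to0$.
- Otherwise it lies in $\{Q_j\le C\}$. Either the smallest eigenvalue tends to zero and the ellipsoid lies in a slab of vanishing width, or $\Sigma_j$ stays in a compact set and $|\mu_j|\to\infty$.

Hence $f_{\theta_n}(X)\to g(X)$ in probability. The logarithms are uniformly integrable because $Ef_{\theta_n}(X)\le\|f_0\|_\infty$. ∎

**The population problem.** Let $M_k=\sup_{\Theta_k}E\log f_\theta$ and $M_0=-\infty$. Each $M_k$ with $k\ge1$ is finite, and $M_k\ge M_{k-1}$. Suppose that
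$$\liminf_n E\log(f_{\theta_n}+\delta)\ge M_k\quad\text{for all }\delta>0.\tag{5}$$
Lemma 8 and monotone convergence as $\delta\downarrow0$ give $E\log g\ge M_k$. So $g\ne0$. Also $g$ has mass one, since otherwise normalizing it would beat $M_k$. Applied to a maximizing sequence, this shows that the supremum is attained, for every order.

We claim that $M_k>M_{k-1}$. Otherwise let $g$ be optimal of order $k-1$. For every Gaussian $\gamma$ and $0<t<1$,
$$t^{-1}E\log\{1+t(\gamma/g-1)\}\le0.$$
Letting $t\downarrow0$ gives $\int\gamma f_0/g\le1$, by monotone convergence. Shrinking $\gamma$ to a point gives $f_0\le g$ almost everywhere. Hence $f_0=g$, contrary to the hypothesis.

So under (5) no component can be lost in Lemma 8. Every sequence satisfying (5) thus has a subsequence converging in $\Theta_k$ to a point of $\Theta^*$. In particular, $\Theta^*$ is compact.

**The sample problem.** Let $\mathcal U\subset\Theta_k$ be a compact neighbourhood of $\Theta^*$. On it $|\log f_\theta(x)|\le C(1+|x|^2)$, so the uniform strong law holds. Almost surely $\max_{\mathcal U}\ell/n\to M_k$, and the maximizers over $\mathcal U$ are eventually interior points. They are then local maxima and roots.

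Take $R=\sqrt n$ and $B$ as in (1). Since $E|X|^2<\infty$, almost surely $\max_i|X_i|\le R$ for large $n$. By the proof of Theorem 2(b) and the Borel–Cantelli lemma, all roots eventually lie in $\Theta_k(R,C\log n)$.

The corresponding set $\mathcal F_k$ has $n^{O(1)}$ members, and $|\log(g+\delta)|=O(\log n)$ on it for fixed $\delta$. Hoeffding's inequality and Borel–Cantelli give, almost surely for every rational $\delta>0$,
$$\max_{g\in\mathcal F_k}\Big|\frac1n\sum_i\log(g(X_i)+\delta)-E\log(g+\delta)\Big|\to0.$$
If $g$ is the bracket of $\theta$, then $\ell(\theta)\le\ell(g)+2$ and
$$|E\log(g+\delta)-E\log(f_\theta+\delta)|\le4\|f_0\|_\infty/(n\delta).$$
Hence every sequence of roots with $\ell(\theta_n)\ge\max_{\mathcal U}\ell$ satisfies (5) and approaches $\Theta^*$. Eventually, therefore, the highest roots are exactly the maximizers over $\mathcal U$. This proves the first part.

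**The well-specified case.** If $f_0=f_{\theta_0}$, then by (LI) the set $\Theta^*$ consists of the relabellings of $\theta_0$. A directional derivative of $f_\theta$ at $\theta_0$ has the form $\sum q_j\gamma_j$, and the $q_j$ all vanish only for the zero direction. So $I(\theta_0)$ is nonsingular.

Near $\theta_0$ the derivatives of $\log f_\theta(x)$ are bounded by polynomials in $|x|$. By the uniform strong law there is a closed ball $\mathcal U_0$ about $\theta_0$ on which eventually $\nabla^2\ell\preceq-2cnI$, with $c>0$. This gives uniqueness, and
$$\ell(\vartheta)\le\ell(\hat\vartheta)-cn|\vartheta-\hat\vartheta|^2\qquad(\vartheta\in\mathcal U_0).\tag{6}$$
Taylor expansion of the score and the central limit theorem give the normal limit. ∎

## 5. A sharp uniform bound on the likelihood ratio

In Sections 5–7, $f_0=f_{\theta_0}$ has exactly $k_0$ components and $k\ge k_0$. We take $R=C_0\sqrt{\log n}$ with $P(|X|>R)\le n^{-2}$. The symbol $\mathcal L$ denotes $(\log n)^C$, where the constant $C$ may change from one occurrence to the next.

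**Lemma 9.** *Let $\eta_n\to0$. Uniformly over $\theta\in\Theta_k$ with $h(f_\theta,f_0)\le\eta_n$, there are $k_0$ components of $\theta$, called anchors, whose weights are bounded below and whose means and covariances are within $o(1)$ of the true ones. In particular $f_\theta(x)\ge n^{-C}$ for $|x|\le R$. If the other weights are $o(1)$, the weights of the anchors are within $o(1)$ of the true weights.*

*Proof.* For any such sequence, the limit $g$ in Lemma 8 equals $f_0$. By (LI), each true component is the limit of components whose total limiting weight is its true weight. One of them carries at least a fraction $1/k$ of that weight. All the claims follow by passing to subsequences. ∎

The term of order $\log n$ in (4) is too large for Theorem 3. The next lemma reduces it to $\log\log n$. It uses analyticity in the parameters, so it needs no analysis of the singularities of the model. For bounded measurable $\psi$, put
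$$\|\psi\|=\sup|\psi|+(nE\psi^2)^{1/2}+n|E\psi|.$$

**Lemma 10.** *Fix $D$. Let $\psi_\zeta(x)$ be measurable in $x$, holomorphic in $\zeta$ on $\{\zeta\in\mathbb C^D:\max|\zeta_a|<3\}$, bounded by one, and real for real $\zeta$. Let $Z\subset[-1,1]^D$ satisfy $\|\psi_\zeta\|\le\log^3n$ for $\zeta\in Z$.*

*For $n\ge n_0(D)$ there is a nonrandom $Z'\subset Z$ with $|Z'|\le(\log n)^{C(D)}$ and the following property. With probability at least $1-e^{-\log^2n}$, every $\zeta\in Z$ has some $\zeta'\in Z'$ with $|\sum_i(\psi_\zeta-\psi_{\zeta'})(X_i)|\le2$.*

*Proof.* By Cauchy's estimates, the Taylor polynomial $\tilde\psi_\zeta$ in $\zeta$ of some degree $p=O(\log n)$ approximates $\psi_\zeta$ within $n^{-2}$, uniformly in $x$ and in $\zeta\in[-1,1]^D$. These approximants lie in a real function space of dimension $N\le(p+1)^D$, spanned by the Taylor coefficients.

Choose an Auerbach basis $e_1,\dots,e_N$ of this space for $\|\cdot\|$. This means that the $e_a$ and the coordinate functionals all have norm one. Write $\tilde\psi_\zeta=\sum_a\lambda_a(\zeta)e_a$. The $\lambda_a$ are polynomials of degree at most $p$, bounded by $2\log^3n$ on $Z$.

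Partition $Z$ according to the integers $\lfloor N(\log n)^3\lambda_a(\zeta)\rfloor$, $a\le N$. These integers are determined by the signs of $J=O(N^2\log^6n)$ polynomials of degree at most $p$. By Warren's theorem [21], $J$ such polynomials in $D$ variables have at most $(CpJ)^D$ sign patterns, zeros included. Let $Z'$ contain one point from each class.

By Bernstein's inequality, $|\sum_ie_a(X_i)|\le\log^3n$ for all $a$, except with probability at most $2Ne^{-c\log^3n}$. On this event, two points of one class satisfy $|\sum_i(\tilde\psi_\zeta-\tilde\psi_{\zeta'})(X_i)|\le1$. The approximation adds at most $2/n$. ∎

**Proposition 11.** *Fix $A>0$. With probability tending to one, every $\theta\in\Theta_k(R,A\log n)$ satisfies*
$$\ell(\theta)-\ell(f_0)\le d\sum_{j=1}^k\log\frac{R^d}{v_j}+C\log\log n.\tag{7}$$

*Proof.* We may assume that all $|X_i|\le R$. The right side of (7) is positive, so by (4) we need only consider $nh^2(f_\theta,f_0)\le C\log n$.

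Replace each $\alpha_j$ by $(1-1/n)\alpha_j+1/(nk)$. This lowers $\ell$ by at most 2 and moves the density by at most $2/n$ in $L^1$. It therefore suffices to treat the nonrandom set $\mathcal H$ of $\theta\in\Theta_k(R,A\log n)$ with
$$\alpha_j\ge\frac1{nk}\ \text{ for all }j,\qquad h^2(f_\theta,f_0)\le\delta^2:=\frac{\log^2n}n .$$

*Cells.* Put $\varepsilon=(\log n)^{-2}$. Partition $\mathcal H$ successively by:

1. the integers $\Lambda_j=1+\lfloor\log(R^d/v_j)\rfloor$;
2. the cell of Lemma 6 containing $\gamma_j\in\mathcal G(R,\Lambda_j)$;
3. the integers $\lfloor\varepsilon^{-1}\log\alpha_j\rfloor$.

There are at most $\mathcal L$ vectors $(\Lambda_j)$, and each gives at most $\mathcal Le^{d\sum\Lambda_j}$ cells.

*Analyticity on a cell.* Fix a cell and a member $g=\sum\alpha_j'\gamma_j'$. Every member has the form $\sum\alpha_j'\gamma_j'e^{q_j}$. Here $q_j$ is a quadratic polynomial in $z_j=\Sigma_j'^{-1/2}(x-\mu_j')$ with $|q_j|\le2\varepsilon(1+|z_j|^2)$. So the coefficients of the $q_j$ can be written as $C\varepsilon\zeta$ with $\zeta\in[-1,1]^D$, where $D=k(d+1)(d+2)/2$. Denote the resulting function by $f_\zeta$, also for complex $\zeta$.

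For $|x|\le R$, Lemma 9 gives $\alpha_j'\gamma_j'/g\le\min(1,n^Ce^{-|z_j|^2/2})$. Hence, for $\max|\zeta_a|<3$,
$$\Big|\frac{f_\zeta}g-1\Big|\le\sum_j\min\big(1,n^Ce^{-|z_j|^2/2}\big)\big(e^{C\varepsilon(1+|z_j|^2)}-1\big)=o(1).$$
For the last step, treat $|z_j|^2\le(\log n)^{3/2}$ and its complement separately. Thus
$$\psi_\zeta=1_{|x|\le R}\log(f_\zeta/g)$$
is holomorphic in $\zeta$ and bounded by one.

*The norm bound.* Let $f$ be a member of the cell and $\psi$ the corresponding function. Then
$$\int g\psi^2\le C\int g(e^{\psi/2}-1)^2\le Ch^2(f,g)\le C\delta^2 .$$
Since $f_0\le2g+2(\sqrt{f_0}-\sqrt g)^2$, also $E\psi^2\le C\delta^2$. The Cauchy–Schwarz inequality then gives $|\int(f_0-g)\psi|\le C\delta^2$. Finally $|e^\psi-1-\psi|\le\psi^2$, so
$$\Big|\int g\psi\Big|\le\int g\psi^2+\Big|\int_{|x|>R}(g-f)\Big|\le C\delta^2 .$$
Here we used that $f$ and $g$ each give mass at most $2\delta^2+2n^{-2}$ to $\{|x|>R\}$. Altogether $\|\psi\|\le C\log^2n$, so Lemma 10 applies.

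*Union bound.* There are $n^{O(1)}$ cells, so with probability tending to one the conclusion of Lemma 10 holds in all of them. Each cell has at most $\mathcal L$ representatives. Each representative $f'$ is a nonrandom probability density, so $P(\ell(f')-\ell(f_0)>x)\le e^{-x}$. Take $x=d\sum\Lambda_j+C\log\log n$ with $C$ large, and sum over the representatives, the cells and the vectors $(\Lambda_j)$. ∎

## 6. The flattest subsets of the sample

Put $s=m-d$ and $t_m=n^{-m/(m-d)}$. Then
$$\frac1{nt_m}=n^{d/s},\qquad d\log\frac1{t_m}=a_m\log n,\qquad\frac{t_{m+1}}{t_m}=n^{d/(s(s+1))}.\tag{8}$$
List the index sets of size $m$ as $S^1,S^2,\dots$ in increasing order of $U_S$. Poisson limits of the following kind go back to Silverman and Brown [18].

**Lemma 12.** *The limit $\kappa_m$ exists, and $0<\kappa_m<\infty$. For fixed $r$,*
$$\big(\kappa_mn^mU_{S^j}^s\big)_{j\le r}\Rightarrow(\Gamma_j)_{j\le r}.$$
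*With probability tending to one, $S^1,\dots,S^r$ are disjoint and satisfy $v_{S^j}\le t_m\log n$.*

*Proof. The constant.* View an $m$-tuple $x$ as an $m\times d$ matrix with columns $\xi_1,\dots,\xi_d$. Put $W(x)=\prod_if_0(x_i)^{1/m}$. Then $U=vW$, the joint density is $W^m$, and $W(x)\le Ce^{-c|x|^2}$.

Let $\rho_a$ be the distance from $\xi_a$ to $H_a=\operatorname{span}(\mathbf 1,\xi_1,\dots,\xi_{a-1})$. Gram–Schmidt gives
$$v=J\rho_d,\qquad J=m^{-d/2}\rho_1\cdots\rho_{d-1}.$$
Write $\xi_d=y+tu/J$ with $y\in H_d$ and $u\in H_d^\perp$, and call the resulting matrix $x^{(t)}$. The space $H_d^\perp$ has dimension $s$, and $v=t|u|$. For bounded continuous $\chi$,
$$t^{-s}E[\chi;\,U\le t]=\int J^{-s}(\chi W^m)(x^{(t)})\,1\{|u|W(x^{(t)})\le1\}\,du\,dy\,d\xi_1\cdots d\xi_{d-1}.\tag{9}$$
Since $|x^{(t)}|\ge|x^{(0)}|$, the integrand is bounded by
$$CJ^{-s}e^{-c|x^{(0)}|^2}\min(1,|u|^{-1})^{m-1/2}.$$
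This is integrable, because $m-\frac12>s$ and because, for $a<d$, $\rho_a$ is the norm of a projection onto a space of dimension $m-a>s$.

By dominated convergence, (9) tends to $\omega_s\int J^{-s}(\chi W^d)(x^{(0)})\,dy\,d\xi$, where $\omega_s$ is the volume of the unit ball of $\mathbb R^s$. In particular
$$\kappa_m=\frac{\omega_s}{m!}\int J^{-s}\int_{H_d}W(\xi_1,\dots,\xi_{d-1},y)^d\,dy\,d\xi_1\cdots d\xi_{d-1}.\tag{10}$$
For $d=1$ this equals $\omega_{m-1}m^{m/2}/m!$, so $\kappa_2=2$.

*Truncation.* The limit measure in (9) is carried by the open set of tuples in which any $d$ points are affinely independent. So for each $\eta>0$ there is a permutation-invariant compact subset $\mathcal K$ of that set with
$$\limsup_{t\to0}t^{-s}P(U\le t,\ x\notin\mathcal K)\le\eta.$$
On $\mathcal K$ the function $W$ is bounded below, so $U=O(t_m)$ implies $v=O(t_m)$. By the Cauchy–Binet formula, $v^2$ is a constant times the sum of the squared volumes of the simplices spanned by $d+1$ of the points. Hence on $\mathcal K$, if $U=O(t_m)$, each point is within $O(t_m)$ of the hyperplane through any $d$ others.

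*Poisson approximation.* Let $F\subset[0,\infty)$ be a finite union of bounded intervals. By the definition of $\kappa_m$, the expected number of $S$ with $\kappa_mn^mU_S^s\in F$ tends to the length of $F$. Let $I_S$ indicate that this occurs and that the tuple lies in $\mathcal K$. The truncation changes the expected count by $O(\eta)+o(1)$.

By the Chen–Stein bound [2], the total variation distance from $\sum I_S$ to the Poisson law with the same mean is at most a constant times
$$\sum_{S\cap S'\ne\emptyset}EI_S\,EI_{S'}+\sum_{S\cap S'\ne\emptyset,\ S\ne S'}E[I_SI_{S'}].$$
The first sum is $O(1/n)$.

For the second, let $|S\cap S'|=l$. Condition on the points of $S$ and on $(d-l)_+$ further points of $S'$. Each of the remaining $m-\max(l,d)$ points must fall in a slab of probability $O(t_m)$. The pairs with overlap $l$ therefore contribute
$$O\big(n^{m-l}t_m^{m-\max(l,d)}\big).$$
This is $O(n^{-l})$ for $1\le l\le d$, and $O((nt_m)^{m-l})$ for $d<l<m$. Both tend to zero.

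Let $\eta\downarrow0$. The means and void probabilities of the untruncated counts converge to those of the unit Poisson process. By Kallenberg's criterion the point process converges, and hence so do its first $r$ points.

Finally, with probability arbitrarily close to one, the first $r$ points lie in a fixed bounded interval and their tuples lie in a fixed $\mathcal K$. This gives $v_{S^j}=O_P(t_m)$. Disjointness follows because the second sum tends to zero. ∎

## 7. Proofs of Theorem 3 and Corollary 4

With probability tending to one, all of the following hold.

- **(E1)** All $|X_i|\le R$, and the conclusions of Theorem 2(b) hold with $B$ as in (1). So all roots lie in $\Theta_k(R,A\log n)$ for a constant $A$. The bound (7) holds for this $A$.
- **(E2)** If $|S|\in\{m,m+1\}$, then $U_S\ge t_{|S|}/\log n$, and hence $v_S\ge t_{|S|}/\mathcal L$.
- **(E3)** The sets $S^1,\dots,S^r$ are disjoint, and $v_{S^j}\le t_m\log n$.
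- **(E4)** The bound (6) holds, and $|\hat\vartheta-\theta_0|\le n^{-1/3}$.

Here (E2) is Lemma 12 for $m$ and $m+1$. We work on this event. The estimates below are then deterministic and uniform.

On $\mathcal U_0$, the gradient of $\log f_\vartheta(X_i)$ is $O(\log n)$. Combine this with (E4) and the inequality $Cx\log n\le\frac c2nx^2+o(1)$. For $|S|\le rm$ and $\vartheta\in\mathcal U_0$ we get
$$\sum_{i\notin S}\log f_\vartheta(X_i)\le\ell(\hat\vartheta)-\sum_{i\in S}\log f_0(X_i)-\tfrac c2n|\vartheta-\hat\vartheta|^2+o(1),\tag{11}$$
with equality up to $o(1)$ at $\vartheta=\hat\vartheta$.

On $\Theta_k$ we use the coordinates
$$f_\theta=\Big(1-\sum_{j=1}^r\frac{\beta_j}n\Big)f_\vartheta+\sum_{j=1}^r\frac{\beta_j}n\gamma_j,\qquad\vartheta\in\Theta_{k_0}.$$

### Step 1. Flat subsets produce local maxima

Fix any $C_1\ge1$, and call $S$ *flat* if $|S|=m$ and $v_S\le t_m(\log n)^{C_1}$. For disjoint flat sets $S_1,\dots,S_r$, define their *box* by
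$$\vartheta\in\mathcal U_0,\qquad|\beta_j-m|\le\tfrac12,\qquad \mathrm{KL}(\gamma_{S_j}\|\gamma_j)\le1 .$$
The box is compact. In affine coordinates where $\gamma_{S_j}$ is standard, $\gamma_j$ ranges over a fixed compact set of Gaussians.

For $i\in S_j$ we have $Q_{\gamma_{S_j}}(X_i)\le m$. Hence, on the box,
$$\gamma_j(X_i)/n\ge c/(nv_{S_j})\ge n^{d/s}/\mathcal L\to\infty.$$
For $i\notin S_j$, apply (3) to $S_j\cup\{i\}$ and $\gamma_{S_j}$. With (E2) and (8), this gives $Q_{\gamma_{S_j}}(X_i)\ge n^{c}$ for some $c>0$. So $\gamma_j(X_i)$ is smaller than every power of $1/n$.

Also $n^{-C}\le f_\vartheta(X_i)\le C$ for all $i$. With $S=\bigcup S_j$, it follows that on the box
$$\ell(\theta)=\sum_{i\notin S}\log f_\vartheta(X_i)+\sum_{j=1}^r\Big[m\log\frac{\beta_j}n-\beta_j+\sum_{i\in S_j}\log\gamma_j(X_i)\Big]+o(1).$$
The innermost sum equals $-m[\frac d2\log(2\pi e)+\log v_{S_j}+\mathrm{KL}(\gamma_{S_j}\|\gamma_j)]$. Define the gain
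$$G(S_j)=m\log\frac m{en}-\frac{md}2\log(2\pi e)-m\log U_{S_j}.$$
By (11),
$$\ell(\theta)\le\ell(\hat\vartheta)+\sum_jG(S_j)-\Delta(\theta)+o(1),\tag{12}$$
where
$$\Delta(\theta)=\tfrac c2n|\vartheta-\hat\vartheta|^2+\sum_j\Big[\beta_j-m-m\log\frac{\beta_j}m+m\,\mathrm{KL}(\gamma_{S_j}\|\gamma_j)\Big]\ge0 .$$
Equality holds in (12), up to $o(1)$, at $\vartheta=\hat\vartheta$, $\beta_j=m$, $\gamma_j=\gamma_{S_j}$.

So the maximum over the box is $\ell(\hat\vartheta)+\sum_jG(S_j)+o(1)$, and every maximizer has $\Delta=o(1)$. Such a point is interior to the box. It is therefore a local maximum of $\ell$ and an admissible root.

By (E3) and (8), the box of $S^1,\dots,S^r$ contains an admissible root with
$$\ell(\theta)\ge\ell(\hat\vartheta)+r\,a_m\log n-C_2\log\log n,\tag{13}$$
where $C_2$ does not depend on $C_1$.

### Step 2. Every admissible root satisfying (13) lies in a box

Let $\theta$ be such a root. Since $\ell(\theta)\ge\ell(\hat\vartheta)\ge\ell(f_0)$, Theorem 2(b) gives $h^2(f_\theta,f_0)=O(\log n/n)$. By Lemma 9, $\theta$ has $k_0$ anchors, and $f_\theta(X_i)\ge n^{-C}$ for all $i$. Label the components so that the anchors form $f_\vartheta$ and the others are $\gamma_1,\dots,\gamma_r$.

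*Each remaining component covers at least $m$ points.* Put $S_j=\{i:Q_j(X_i)\le\log^2n\}$. Since $v_j\ge n^{-C}$, Lemma 5 gives
$$\sum_{i\notin S_j}w_{ij}|y_{ij}|^2\le n^{-3}\tag{14}$$
and $|S_j|\ge d+1$. The responsibilities $\beta_jw_{ij}$ are at most one and sum over $i$ to $\beta_j$. Hence $\beta_j\le|S_j|+n^{-2}$. With admissibility, this gives $|S_j|\ge m$ in all cases. Then (3) and (E2) give $v_j\ge t_m/\mathcal L$.

*Each covers exactly $m$ points.* In (7), the anchors contribute $O(\log\log n)$. By the last bound and (8), each other component contributes at most $a_m\log n+O(\log\log n)$. By (13), each must attain this value up to $O(\log\log n)$. Thus $v_j\le\mathcal Lt_m$.

If $|S_j|\ge m+1$, then (3) and (E2) would give $t_{m+1}\le\mathcal Lt_m$, contradicting (8). So
$$|S_j|=m,\qquad v_{S_j}\le\mathcal Lt_m,\qquad\beta_j\le m+o(1).$$
We now fix $C_1$ large enough that these sets are flat. By Lemma 9, $\vartheta=\theta_0+o(1)$, so $\vartheta\in\mathcal U_0$.

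*The sets are disjoint.* Let $S=\bigcup S_j$. By (E2), $U_{S_j}/v_{S_j}\ge1/\mathcal L$. Since $f_0$ is bounded, $f_0(X_i)\ge1/\mathcal L$ for each $i\in S$. For $i\notin S$, the definition of $S_j$ gives $f_\theta(X_i)\le(1+n^{-2})f_\vartheta(X_i)$. So (11) and (13) yield
$$\sum_{i\in S}\log f_\theta(X_i)\ge rm\,\frac ds\log n-O(\log\log n).$$
On the other hand, everywhere
$$f_\theta\le C+\sum_j\frac{\beta_j}{nv_j}\le\mathcal Ln^{d/s}.$$
Hence $|S|=rm$, so the $S_j$ are disjoint. Moreover $f_\theta(X_i)\ge n^{d/s}/\mathcal L$ for every $i\in S$.

*The components fit their sets.* At a point $X_i$ with $i\in S_j$, the components other than $\gamma_j$ contribute $O(1)$ to the density. So $\beta_jw_{ij}=1-o(1)$. With (14), this gives $\beta_j=m+o(1)$ and $w_{ij}=1/m+o(1)$ on $S_j$.

The vectors $y_{ij}$, $i\in S_j$, are bounded because $w_{ij}|y_{ij}|^2\le1$. Now (2) and (14) give
$$\frac1m\sum_{i\in S_j}y_{ij}y_{ij}^\top=I+o(1).$$
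Therefore $\mathrm{KL}(\gamma_{S_j}\|\gamma_j)=o(1)$, and $\theta$ lies in the box of $S_1,\dots,S_r$.

### Step 3. Conclusion

There are finitely many boxes. By Steps 1 and 2, the highest admissible roots are, up to labels, exactly the maximizers of $\ell$ over their union. So they exist, are local maxima, and have $\Delta=o(1)$. This proves (b).

The gain $G(S)$ is decreasing in $U_S$, so (E3) gives
$$\ell^*_{k,m}=\ell(\hat\vartheta)+\sum_{j=1}^rG(S^j)+o(1).$$
Substituting the definitions of $a_m$ and $b_m$,
$$G(S)=a_m\log n+b_m-\frac ms\log(\kappa_mn^mU_S^s).$$
Lemma 12 now proves (a), jointly in $r$. ∎

**Proof of Corollary 4.** For $k<k_0$, Section 4 gives $\limsup\ell^*_{k,m}/n\le M_k<M_{k_0}$. Also $\ell^*_{k_0,m}=\ell(\hat\vartheta)$ eventually. So $P(\hat k<k_0)\to0$.

By Theorem 3, the increment of the criterion from order $k_0+j-1$ to $k_0+j$ is $(a_m-\lambda)\log n$ plus a term converging in law to $b_m-\frac ms\log\Gamma_j$. This settles the cases $\lambda>a_m$ and $\lambda<a_m$. If $\lambda=a_m$, the first increment is positive with positive limiting probability, so $\hat k$ is inconsistent.

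BIC corresponds to $\lambda=(d+1)(d+2)/4$. This is less than $a_{d+1}=d(d+1)$. It exceeds $a_m=d+d^2/(m-d)$ exactly when
$$m-d>\frac{4d^2}{d^2-d+2}.$$
The right side equals 2 for $d=1$ and lies in $[4,5)$ for $d\ge2$. ∎
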